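# A short proof that the shuffle reverses the Brownian cut tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin and Wang proved that the partial shuffles of a Brownian continuum random tree converge almost surely, and that the limit reverses the cut tree of Bertoin and Miermont. We give a short proof of their theorem. One prune-and-regraft move identifies the random marks of the shuffle with the cut points. Doob's $L^2$ inequality then gives the convergence and the limit at once. We also compute the mean square error of the $k$-th partial shuffle exactly.

## 1. Previous work and what is new

Bertoin and Miermont [BM] showed that the genealogy of the Aldous–Pitman fragmentation [AP] of a Brownian continuum random tree (CRT) is again a CRT, called the cut tree. Broutin and Wang [BW] constructed a reverse transform as a limit of partial shuffles. Their result is Theorem 1 below.

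Their proof extends to $k$ points the one-point cutting and inversion theorems of [ABH] and [BW2], which come from discrete bijections and scaling limits. It then uses the asymptotics of self-similar fragmentation chains [BG], sub-Gaussian concentration, and a coupling with partial cut trees.

Addario-Berry, Dieuleveut and Goldschmidt [ADG] later gave a different reconstruction, valid for all stable trees. They recover the tree almost surely from its cut tree and the images of the cut points, which are independent uniform marks. They use self-similarity, a fixed-point identity, an endogeny result and a martingale argument. Related reconstructions appear in [BHW], [BMa] and [KT]. I know of no proof that the partial shuffles converge other than the one in [BW].

Three things are new here.

1. **The law of the cut points follows from one measure-preserving involution** (Proposition 5). The statement is known from [ADG]. The proof here rests on the fact that the density of a spanned subtree depends only on its total length.
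2. **Convergence and identification of the limit take a single second-moment estimate** (Lemma 3 and Section 5). The error of the $k$-th shuffle is a sum over a binary tree, and the contribution of each generation is a difference of two partial sums of conditionally independent centred variables.
3. **The mean square error has an exact formula** (Proposition 6). This is not needed for Theorem 1.

The proof uses no discrete approximation, partial cut trees, fragmentation-chain asymptotics, concentration bounds or endogeny. Its inputs are classical facts of Aldous and the theorem of [BM] that defines the cut tree. All of them predate [BW].

Several ideas are borrowed. The binary recursion of Section 3 is the "routing" of [ADG]. The formula in Lemma 4 also appears in [ADG]; see [KT, §2.2]. Recovering lengths by counting cuts is, to my knowledge, an idea of Broutin, He and Wang [BHW]. Prune-and-regraft symmetry of the CRT was studied by Evans and Winter [EW]. Everything we need from these ideas is proved below.

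## 2. Definitions and statement

### The CRT

A CRT $(T,d,\mu,\rho)$ is the rooted measured real tree coded by twice a normalized Brownian excursion. It is compact and binary, and $\rho$ is a leaf. The measure $\mu$ is non-atomic, has full support and is carried by the leaves. A *uniform point* of $A\subset T$ has law $\mu(\cdot\mid A)$, and a *sample* is an i.i.d. sequence of uniform points of $T$. The law of $T$ is invariant under re-rooting at a uniform point.

The distance matrix of the root and a sample determines the tree: take the completion and the limit of the empirical measures. We code points by their distances to a sample, so all conditional laws below are laws of real sequences.

Write $x\wedge y$ for the last common ancestor of $x$ and $y$. At a branch point $c$, the two components $B,B^*$ of $T\setminus\{c\}$ that do not contain $\rho$ are called *sibling branches*. Their *base* is $b(B)=b(B^*)=c$. To *normalize* a branch of mass $m$, root it at its base, divide masses by $m$, and divide distances by $\sqrt m$.

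We use two facts of Aldous; see also [AG, §§1.3–1.4].

**(F1)** [A1] The tree spanned by $n\ge2$ independent uniform points is binary with $n$ labelled leaves. Its shape and edge lengths have density $Le^{-L^2/2}$ with respect to counting measure times Lebesgue measure, where $L$ is the total length. For $n=2$ this is the Rayleigh law.

**(F2)** [A2, Theorem 2] Let $x,y$ be independent uniform points, and let $B_0\ni x$ and $B_1\ni y$ be the branches at $x\wedge y$. After normalization, $(B_0,x)$ and $(B_1,y)$ are independent CRTs, each with a uniform point. They are independent of $(\mu(B_0),\mu(B_1),1-\mu(B_0)-\mu(B_1))$, which is Dirichlet$(\frac12,\frac12,\frac12)$.

### The cut tree

Let $(H,d_H,\mu_H)$ be a CRT with a sample $(\xi_l)_{l\ge1}$. Independently of the sample, cuts fall on $H$ as a Poisson process with rate one per unit of length and time. Let $t(a,a')$ be the time of the first cut between $a$ and $a'$. Put
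$$F_a(s)=\{z:t(a,z)>s\},\qquad M_a(s)=\mu_H(F_a(s)).$$
With an extra symbol $\xi_0$, at distance zero from itself, define
$$\delta(\xi_0,a)=\int_0^\infty M_a(s)\,ds,\qquad \delta(a,a')=\int_{t(a,a')}^\infty\big(M_a(s)+M_{a'}(s)\big)\,ds .$$

**(F3)** [BM, §1.4] The matrix $(\delta(\xi_l,\xi_m))_{l,m\ge0}$ has the law of the distance matrix of the root and a sample of a CRT.

The tree determined by this matrix is $\operatorname{cut}(H)$.

### The shuffle

Let $T$ be a CRT. Given $T$, independently choose two samples $(\eta_l)_{l\ge1}$ and $(V_k)_{k\ge1}$, and a uniform point $u(B)$ in each branch $B$, called its *mark*. Put $\eta_0=\rho$.

Let $S_k=\bigcup_{l\le k}[\rho,V_l]$. The components of $T\setminus S_k$ are branches, which we call *$k$-pieces*. Let $T_1=T$. For $k\ge2$, let $T_k$ be the $(k-1)$-piece containing $V_k$.

The *itinerary* of $x\in T_k\setminus S_k$ starts at $x$ and repeatedly jumps from its current $k$-piece $C$ to the point $u(C^*)$. Since $V_k\in C^*$, the pieces it visits are attached higher and higher on $[\rho,V_k]$.

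Follow the itineraries of $x$ and $y$ up to their first common piece. The list $\chi_k(x,y)$ consists of:

- a triple $(C,a,b(C))$ for each earlier piece $C$ on either itinerary, where $a$ is the point visited in $C$;
- a triple $(C,a,a')$ for the common piece, where $a,a'$ are the two points visited in it, in either order.

Fix $i\ne j$ and let $\Lambda_1=\chi_1(\eta_i,\eta_j)$. To obtain $\Lambda_k$ from $\Lambda_{k-1}$, replace the triple $(T_k,a,p)$, if there is one, by
$$\chi_k(a,u(T_k))\quad\text{if }p=b(T_k),\qquad\qquad \chi_k(a,p)\quad\text{otherwise}.$$
The *$k$-th partial shuffle* is the matrix given by $\gamma_k(i,i)=0$ and
$$\gamma_k(i,j)=\sum_{(C,a,p)\in\Lambda_k}d(a,p).$$

This is the construction of [BW, §3]. In their notation, $\rho_1=\eta_1$, $\rho_k=u(T_k)$ for $k\ge2$, and the $U_{k,\cdot}$ are the points $u(C^*)$ for the $k$-pieces $C\subset T_k$. The branches involved are distinct, so these points are conditionally independent and uniform, as required there.

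One slip in [BW] should be noted. The recursion is printed with $\rho_k$ as second argument in both cases. When $p$ is not the base it must be kept, as in their discrete Algorithm 4. Otherwise $\gamma_k(1,2)=\gamma_k(1,3)$ for all $k\ge2$ whenever $\eta_1,\eta_2,\eta_3,V_2$ lie in one $1$-piece, which contradicts (c) below.

**Theorem 1** (Broutin–Wang).

**(a)** *Almost surely, for all $i,j\ge1$, the numbers $\gamma_k(i,j)$ are finite and converge to a finite limit $\gamma_\infty(i,j)$.*

**(b)** *There are a measured real tree $\operatorname{shuff}(T)$ and points $(\varsigma_i)_{i\ge1}$ in it with distance matrix $\gamma_\infty$. Its root is $\varsigma_1$ and, given $\operatorname{shuff}(T)$, the sequence $(\varsigma_i)_{i\ge2}$ is a sample.*

**(c)** *We have*
$$\Big((d(\eta_i,\eta_j))_{i,j\ge0},\ (\gamma_\infty(i,j))_{i,j\ge1}\Big)\overset{d}{=}\Big((\delta(\xi_i,\xi_j))_{i,j\ge0},\ (d_H(\xi_i,\xi_j))_{i,j\ge1}\Big).$$
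*In particular, $(T,\operatorname{shuff}(T))\overset d=(\operatorname{cut}(H),H)$.*

## 3. A partial shuffle is a sum over a binary tree

Fix $i\ne j$. For each finite word $v$ in the letters $0,1$, we define a set $B_v$ with two points $x_v,y_v$. Start from $(B_\varnothing,x_\varnothing,y_\varnothing)=(T,\eta_i,\eta_j)$. Put $c_v=x_v\wedge y_v$, let $B_{v0}\ni x_v$ and $B_{v1}\ni y_v$ be the branches at $c_v$, and set
$$(x_{v0},y_{v0})=(x_v,u(B_{v0})),\qquad (x_{v1},y_{v1})=(y_v,u(B_{v1})).$$
Almost surely $x_v$ and $y_v$ are distinct leaves, so this is well defined. Let $b_v$ be the base of $B_v$, with $b_\varnothing=\rho$, and put
$$m_v=\mu(B_v),\qquad h_v=d(b_v,x_v),\qquad \kappa_v=\min\{k:V_k\in B_v\}<\infty .$$
Let $\mathbf B_v$ be $B_v$ normalized, together with $x_v$, $y_v$ and the marks of the branches strictly inside it.

**Lemma 2.** *Let $A$ be a finite set of words, none a prefix of another. Then the $\mathbf B_v$, $v\in A$, are independent copies of $\mathbf B_\varnothing$. They are independent of the family $(m_w,\kappa_w)$, where $w$ ranges over the words of $A$ and their prefixes. Moreover, $\mathbb E\,m_v^p=(2p+1)^{-|v|}$ for $p>0$.*

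*Proof.* The marks are independent and uniform. So (F2) says that $\mathbf B_0,\mathbf B_1$ are independent copies of $\mathbf B_\varnothing$, independent of $(m_0,m_1)$, and that $\mathbb E\,m_0^p=\mathbb E\,m_1^p=1/(2p+1)$.

The same rule produces $(\mathbf B_{v0},\mathbf B_{v1},m_{v0}/m_v,m_{v1}/m_v)$ from $\mathbf B_v$ for every $v$. Splitting one word at a time therefore proves the lemma without the $\kappa_w$. Finally, the $B_w$ are nested or disjoint in a fixed pattern. Hence, given $\mathbf B_\varnothing$, the joint law of the $\kappa_w$ depends only on the corresponding $m_w$. ∎

We have $\sum_v\mathbb P(\kappa_v\le k)\le k\sum_v\mathbb E\,m_v=3k$, so only finitely many words satisfy $\kappa_v\le k$. Writing $v^-$ for the parent of $v$, it follows that
$$L_k=\{v\neq\varnothing:\ \kappa_{v^-}\le k<\kappa_v\}$$
is the set of leaves of a finite tree of words in which every vertex has zero or two children.

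**Lemma 3.** $\displaystyle\gamma_k(i,j)=\sum_{v\in L_k}h_v$.

*Proof.* Suppose $x_v,y_v\in T_k$. If $c_v\notin S_k$, the two points lie in one $k$-piece $C$, and $\chi_k(x_v,y_v)$ is the single triple $(C,x_v,y_v)$.

If $c_v\in S_k$, then one child $w$ of $v$ has $V_k\in B_w$. For the other child $w'$, the branch $B_{w'}$ is a $k$-piece. The itinerary of $x_{w'}$ jumps from this piece to $u(B_w)=y_w$, and the itinerary of $x_w$ never visits it. Thus
$$\chi_k(x_v,y_v)=\{(B_{w'},x_{w'},b_{w'})\}\cup\chi_k(x_w,y_w).$$

When a triple $(B_v,x_v,b_v)$ or $(C,x_v,y_v)$ is replaced at step $k$, its replacement is $\chi_k(x_v,y_v)$ in both cases. By induction on $k$, the list $\Lambda_k$ therefore has exactly one triple for each prefix-minimal word $v$ with $c_v\notin S_k$:

- If $\kappa_v>k$, the triple is $(B_v,x_v,b_v)$. It contributes $h_v$, and $v\in L_k$.
- If $\kappa_v\le k$, the triple is $(C,x_v,y_v)$. It contributes $d(x_v,y_v)=h_{v0}+h_{v1}$, and $v0,v1\in L_k$.

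Each word $w\in L_k$ arises exactly once: in the first way if $b_w\in S_k$, and in the second way otherwise. ∎

## 4. The marks are the cut points

In this section $T=\operatorname{cut}(H)$, and $\eta_l$ is the point corresponding to $\xi_l$. By (F3), this is a CRT with a sample. We construct marks on it from the cuts.

Almost surely, the cuts fall at distinct times and at distinct points of degree two. Regard each cut as an edge of length zero with two *ends*, one on each side, and treat the ends as points of $H$. The definitions of $t$, $F$, $M$ and $\delta$ apply to ends too.

Two fragments $F_a(s)$ and $F_{a'}(s)$ are equal for $s<t(a,a')$ and disjoint afterwards. With $F_{\xi_0}(s)=\varnothing$, this gives
$$\delta(a,a')=\int_0^\infty\mu_H\big(F_a(s)\,\triangle\,F_{a'}(s)\big)\,ds ,$$
so $\delta$ satisfies the triangle inequality. Hence every $a$ with $\inf_l\delta(a,\xi_l)=0$ has an *image* $\bar a$ in the completion $T$, and $d(\bar a,\bar a')=\delta(a,a')$.

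Applying (F3) with one additional sample point shows that $\mu_H$-almost every point has an image. The image of $\mu_H$ is $\mu$, because by the law of large numbers both are the limit of the empirical measures of $(\eta_l)$.

The cut times can be read from $T$. Let $T^q$ be the subtree above $q$, and put
$$\theta(c)=\int_{[\rho,c]}\frac{dq}{\mu(T^q)},$$
where $dq$ is length measure. This function is finite at branch points and strictly increasing along paths from the root.

**Lemma 4.** *If $a,a'$ have images, then $t(a,a')\ge\theta(\bar a\wedge\bar a')$, with equality when $\bar a\ne\bar a'$.*

*Proof.* Put $\varphi(s)=\int_0^sM_a$. By the definition of $\delta$, the point $\bar a\wedge\bar z$ has height $\varphi(t(a,z))$. Suppose $M_a(s)>0$, and let $q\in[\rho,\bar a]$ have height $\varphi(s)$. Then
$$\mu(T^q)=\mu_H\{z:t(a,z)\ge s\},$$
which equals $M_a(s)=\varphi'(s)$ for almost every such $s$. A change of variables gives
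$$\theta(\bar a\wedge\bar a')=\int_0^{t(a,a')}\mathbf 1\{M_a(s)>0\}\,ds .$$
If $M_a$ vanishes before time $t(a,a')$, then so does $M_{a'}$, and $\delta(a,a')=0$. ∎

Given a branch $B$, choose $\eta_l\in B$ and $\eta_m\in B^*$. By Lemma 4, the first cut between $\xi_l$ and $\xi_m$ is the cut that falls at time $\theta(b(B))$. Let $e(B)$ be its end on the side of $\xi_l$. At that time $e(B)$ and $\xi_l$ lie in the same fragment. So Lemma 4 gives, for every $a$ that has an image,
$$\bar a\in B\iff t(a,e(B))>\theta(b(B)).\tag{1}$$
It follows that $e(B)$ does not depend on the choice of $l,m$, and that distinct branches have distinct ends.

**Proposition 5.** *Almost surely, every $e(B)$ has an image $u(B)$. Given $T$ and $(\eta_l)$, these images are independent, and $u(B)$ is uniform in $B$.*

*Proof.* Every branch is, for some $l\ne m$, the branch at $\eta_l\wedge\eta_m$ containing $\eta_l$. Fix $l,m$ and call this branch $B$. Put $e=e(B)$ and $\tau=t(\xi_l,\xi_m)$. Let $\zeta$ be a further independent uniform point of $H$, and consider the event
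$$E=\{t(\xi_l,\zeta)>\tau\}=\{\bar\zeta\in B\}.$$

On $E$, make the following move. Detach the cut edge from its end $e$ and reattach it at $\zeta$, carrying along the part of $H$ that contains $\xi_m$. The point $\zeta$ is now an end of the cut, and $e$ is a leaf. Take $e$ as the new extra point.

*The move preserves the law of the configuration restricted to $E$.* We ignore the root of $H$, which plays no role. For $n\ge l,m$, let $R$ be the tree spanned by $\zeta,\xi_1,\dots,\xi_n$, with the cut of time $\tau$ as an additional vertex of degree two. Let $L$ be its total length, $P$ the set of other cuts on $R$, and $Y$ the subtree spanned by $\zeta,\xi_l,\xi_m$. By (F1) and the Mecke formula for Poisson processes, the law of $(R,\tau,P)$ on $E$ is
$$Le^{-L^2/2}\;\mathbf 1\{P\text{ has no cut on }Y\text{ before time }\tau\}\;dR\;d\tau\;\Pi_R(dP).\tag{2}$$
Here $\Pi_R$ is the law of Poisson cuts on $R$. The measure $dR$ is Lebesgue measure on edge lengths times counting measure on the shapes in which the additional vertex separates $\xi_m$ from both $\xi_l$ and $\zeta$. Indeed, choosing a point of an edge by length measure turns Lebesgue measure on its length into Lebesgue measure on the two resulting lengths.

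The move is an involution on these shapes. It keeps every edge with its length and its cuts, and $Y$ consists of the same edges before and after. So it preserves (2). As $n$ varies, these trees with their cuts determine the whole configuration, which proves the claim.

*The move changes no separation time $t(a,a')$.* Only paths through the moved cut are altered, and they still contain that cut, which falls at time $\tau$. They gain or lose only parts of $[e,\zeta]$, and on $E$ this segment has no cut up to time $\tau$.

Consequently $\delta$, $T$ and $(\eta_r)$ are unchanged. By (1), so is $e(B')$ for every branch $B'\ne B$. Let $W$ record the $\delta$-distances among the $\xi_r$, $r\ge0$, and these other ends. Write $[a]=(\delta(a,\xi_r))_{r\ge1}$. The move fixes $W$ and exchanges $[e]$ with $[\zeta]$. So for measurable $f\ge0$,
$$\mathbb E\big[f(W,[e])\,\mathbf 1_E\big]=\mathbb E\big[f(W,[\zeta])\,\mathbf 1_E\big].$$

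Given $H$, the cuts and $(\xi_r)$, the point $\bar\zeta$ has law $\mu$, and $E$ has probability $\mu(B)$. This probability is a positive function of $W$. Replacing $f$ by $f/\mu(B)$ gives
$$\mathbb E\,f(W,[e])=\mathbb E\int f\big(W,(d(z,\eta_r))_{r\ge1}\big)\,\mu(dz\mid B).$$
Thus $e$ has an image, and this image is uniform in $B$ given $W$. Since $W$ determines $T$, $(\eta_r)$ and all the other marks, the proposition follows. ∎

## 5. Proof of Theorem 1

Take $T=\operatorname{cut}(H)$ with the points $\eta_l$ and marks $u(B)$ of Section 4, and add a further independent sample $(V_k)$ of $T$. By (F3) and Proposition 5, these objects have the joint law used to define the shuffle. We show that in this realization, for each $i\ne j$,
$$\gamma_k(i,j)\longrightarrow d_H(\xi_i,\xi_j)\quad\text{almost surely.}\tag{3}$$

**Step 1: the recursion cuts a path in $H$.** Let $I_\varnothing$ be the path from $\xi_i$ to $\xi_j$. Suppose $I_v$ is a path whose endpoints have images $x_v$ and $y_v$. By Lemma 4, its first cut falls at time $\theta(c_v)$, so the ends of that cut are $e(B_{v0})$ and $e(B_{v1})$.

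Remove this cut. By (1), the endpoint with image $x_v$ stays joined to $e(B_{v0})$, and the other endpoint stays joined to $e(B_{v1})$. We obtain two paths $I_{v0}$ and $I_{v1}$, whose endpoints have images $(x_{v0},y_{v0})$ and $(x_{v1},y_{v1})$. This defines $I_v$ for every word $v$.

The lengths $\ell_v$ of these paths satisfy $\ell_v=\ell_{v0}+\ell_{v1}$. By Lemma 3,
$$\gamma_k(i,j)-d_H(\xi_i,\xi_j)=\sum_{v\in L_k}X_v,\qquad\text{where } X_v=h_v-\ell_v.\tag{4}$$

**Step 2: the summands are centred.** Each cut on $I_v$ is removed at some stage, because only finitely many cuts on $I_v$ precede it. So the cut times on $I_v$ are the numbers $\theta(c_{vw})$, where $w$ ranges over all words.

The law of large numbers for Poisson processes holds simultaneously for all subintervals of $I_\varnothing$, by rational approximation of their endpoints. A shift of time does not affect the limit, so
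$$\ell_v=\lim_{s\to\infty}\frac1s\,\#\{w:\ \theta(c_{vw})-\theta(b_v)\le s\}.$$
The difference $\theta(c_{vw})-\theta(b_v)$ equals $m_v^{-1/2}$ times the quantity $\theta(c_w)$ computed in $\mathbf B_v$. Hence $\ell_v/\sqrt{m_v}$ is a measurable function of $\mathbf B_v$, and it is the same function for every $v$. This is also true of $h_v/\sqrt{m_v}$. Therefore
$$X_v=\sqrt{m_v}\;g(\mathbf B_v)\tag{5}$$
for a single function $g$. Now $g(\mathbf B_\varnothing)=d(\rho,\eta_i)-d_H(\xi_i,\xi_j)$ is a difference of two Rayleigh variables. It has mean zero and a finite variance $\sigma^2$.

**Step 3: Doob's inequality in each generation.** Write the sum in (4) as $\sum_{n\ge1}Z_{n,k}$, where
$$Z_{n,k}=\sum_{|v|=n}X_v\mathbf 1\{\kappa_{v^-}\le k\}-\sum_{|v|=n}X_v\mathbf 1\{\kappa_v\le k\}.$$
Condition on $(m_w,\kappa_w)_{|w|\le n}$. By (5) and Lemma 2, the $X_v$ with $|v|=n$ are then independent and centred, with variances $\sigma^2m_v$. As $k$ grows, each of the two sums runs through partial sums of these variables, in an order fixed by the conditioning. Doob's $L^2$ inequality gives
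$$\Big\|\sup_k|Z_{n,k}|\Big\|_2\le4\sigma\Big(\sum_{|v|=n}\mathbb E\,m_v\Big)^{1/2}=4\sigma\,(2/3)^{n/2}.\tag{6}$$

Hence $\sum_n\sup_k|Z_{n,k}|<\infty$ almost surely. For each $n$, we have $Z_{n,k}=0$ as soon as $k\ge\max_{|v|=n}\kappa_v$. By dominated convergence for series, $\sum_nZ_{n,k}\to0$ almost surely. This proves (3).

**Conclusion.** Lemma 3 and (3) give (a) and the matrix identity in (c). Both statements depend only on the joint law of the matrices, so they hold in every realization of the shuffle.

In particular, $\gamma_\infty$ has the law of the distance matrix of a sample of a CRT. Define $\operatorname{shuff}(T)$ as the completion of $(\{1,2,\dots\},\gamma_\infty)$, rooted at $1$ and equipped with the limit of the empirical measures. Put $\varsigma_i=i$. In our realization this is $H$ re-rooted at $\xi_1$, with $\varsigma_i=\xi_i$. This proves (b).

Finally, $\operatorname{cut}(H)$ does not involve the root of $H$, and it is unchanged if $\xi_1$ is omitted from the sample. Re-rooting invariance therefore gives $(T,\operatorname{shuff}(T))\overset d=(\operatorname{cut}(H),H)$. ∎

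## 6. A by-product: the exact error

**Proposition 6.** *For $i\neq j$ and $k\ge1$,*
$$\mathbb E\big[(\gamma_k(i,j)-\gamma_\infty(i,j))^2\big]=\frac13\int_0^1\frac{(1-x)^k}{\sqrt x}\,dx .$$
*This is asymptotic to $\frac13\sqrt{\pi/k}$ as $k\to\infty$.*

*Proof.* The variables $X_v\mathbf 1\{v\in L_k\}$ are orthogonal. Indeed, a product of two of them vanishes if one word is a proper prefix of the other, and otherwise has mean zero by Lemma 2. By (4), (5) and (6), the mean square error is
$$\sigma^2\sum_{v\ne\varnothing}\mathbb E\Big[m_v\big((1-m_v)^k-(1-m_{v^-})^k\big)\Big]=\frac{\sigma^2}3\sum_{v\ne\varnothing}\mathbb E\big[m_v(1-m_v)^k\big],$$
where we used $\mathbb E[m_{v0}+m_{v1}\mid m_v]=\frac23m_v$ and $m_\varnothing=1$. For $p\ge0$, Lemma 2 gives
$$\sum_{v\ne\varnothing}\mathbb E\,m_v^{p+1}=\sum_{n\ge1}\Big(\frac2{2p+3}\Big)^n=\int_0^1x^{p-1/2}\,dx .$$
Expanding $(1-x)^k$ yields the stated formula multiplied by $\sigma^2$.

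It remains to show that $\sigma^2=1$. We have $\delta(\xi_0,\xi_1)=\int t(\xi_1,z)\,\mu_H(dz)$, and $t(\xi_1,z)$ is conditionally exponential with rate $d_H(\xi_1,z)$. By (F1), the three edge lengths of the tree spanned by $\xi_1,\xi_2,\xi_3$ are proportional to independent standard exponential variables $E_1,E_2,E_3$. Hence
$$\mathbb E\big[\delta(\xi_0,\xi_1)\,d_H(\xi_1,\xi_2)\big]=\mathbb E\,\frac{d_H(\xi_1,\xi_2)}{d_H(\xi_1,\xi_3)}=\mathbb E\,\frac{E_1+E_2}{E_1+E_3}=\frac32 .$$
The Rayleigh law has second moment $2$, so $\sigma^2=2+2-3=1$. ∎

## References

[A1] D. Aldous, The continuum random tree III, *Ann. Probab.* 21 (1993), 248–289.

[A2] D. Aldous, Recursive self-similarity for random trees, random triangulations and Brownian excursion, *Ann. Probab.* 22 (1994), 527–545.

[ABH] L. Addario-Berry, N. Broutin and C. Holmgren, Cutting down trees with a Markov chainsaw, *Ann. Appl. Probab.* 24 (2014); arXiv:1110.6455.

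[ADG] L. Addario-Berry, D. Dieuleveut and C. Goldschmidt, Inverting the cut-tree transform, *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019), 1349–1376.

[AG] M. Albenque and C. Goldschmidt, The Brownian continuum random tree as the unique solution to a fixed point equation, *Electron. Commun. Probab.* 20 (2015); arXiv:1504.05445.

[AP] D. Aldous and J. Pitman, The standard additive coalescent, *Ann. Probab.* 26 (1998), 1703–1726.

[BG] J. Bertoin and A. Gnedin, Asymptotic laws for nonconservative self-similar fragmentations, *Electron. J. Probab.* 9 (2004), 575–593.

[BHW] N. Broutin, H. He and M. Wang, Pruning, cut trees, and the reconstruction problem, preprint (2022).

[BM] J. Bertoin and G. Miermont, The cut-tree of large Galton–Watson trees and the Brownian CRT, *Ann. Appl. Probab.* 23 (2013), 1469–1493.

[BMa] N. Broutin and J.-F. Marckert, Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree, arXiv:2307.12260.

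[BW] N. Broutin and M. Wang, Reversing the cut tree of the Brownian continuum random tree, *Electron. J. Probab.* 22 (2017), no. 80; arXiv:1408.2924. References to the text are to the arXiv version.

[BW2] N. Broutin and M. Wang, Cutting down **p**-trees and inhomogeneous continuum random trees, *Bernoulli* 23 (2017), 2380–2433.

[EW] S. N. Evans and A. Winter, Subtree prune and regraft: a reversible real tree-valued Markov process, *Ann. Probab.* 34 (2006); arXiv:math/0502226.

[KT] I. Kortchemski and P. Thévenin, Coupling Bertoin's and Aldous–Pitman's representations of the additive coalescent, *Random Structures Algorithms*, doi:10.1002/rsa.21206; arXiv:2301.01153.
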